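\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\euc}{\mathcal{E}(d)}
\newcommand{\Od}{\mathrm{O}(d)}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\lat}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newenvironment{pf}{\par\noindent{\bf Proof.}\begin{quote}}{\hfill$\Box$\end{quote}}
\begin{document}

\begin{center}
{\bf Mode Interactions and Hidden Euclidean Symmetry in Any Dimension}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\centerline{\bf ABSTRACT}
\medskip
A vector field on finitely many Fourier modes can come from a Euclidean-symmetric system only if it commutes with each rigid motion on the subspace where that motion acts. Crawford proved that this condition is sufficient for polynomial vector fields describing binary mode interactions on one circle of the square lattice. We prove that it is sufficient for all smooth vector fields, in any dimension, for any finite set of nonzero wave vectors and any tensor type of the fields. We then determine when the extension can be taken to be a differential operator. This is always possible for polynomial vector fields. If the wave vectors are not collinear, it is possible for all smooth vector fields exactly when the rotations about each wave vector act trivially on its modes. In that case, which includes every planar problem, the vector fields have a normal form with finitely many generators. For square and hexagonal lattices we find a smallest set of rotations that accounts for all hidden constraints. This classification also corrects the assertion that such constraints are absent from binary mode interactions with a reducible Euclidean representation.

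\begin{center}
keywords: bifurcation, hidden symmetry, mode interaction, normal form, superlattice
\end{center}

\tableofcontents

\section{Introduction}

Boundary conditions can remove a symmetry from a bifurcation problem without removing its effects. Such hidden symmetries have been studied for Neumann boundary conditions \cite{fmn,fgs} and for fixed point subspaces of compact groups \cite{gms}. They also arise when a Euclidean-symmetric equation is posed on a periodic lattice. A rotation that does not preserve the lattice may still carry some periodic states to other periodic states, and the dynamics of these states must then agree.

Consider an evolution equation
\begin{equation}
\partial_t u=G(u)\label{eq:ev}
\end{equation}
for fields on $\R^d$ that commutes with the Euclidean group $\euc$. At a bifurcation from $u=0$ the critical modes span an infinite-dimensional space $E$. Those that fit a given lattice span a finite-dimensional subspace $V$, and the periodic problem is described by a vector field $F:V\to V$. If $F$ is the restriction of an $\euc$-equivariant vector field on $E$, then
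\begin{equation}
F(\gamma u)=\gamma F(u)\qquad\mbox{whenever }\gamma\in\euc,\ u\in V,\ \gamma u\in V.\label{eq:adm}
\end{equation}
We call $F$ {\em admissible} if it satisfies (\ref{eq:adm}). The problem is to decide whether Euclidean symmetry imposes any further condition.

Crawford studied this problem for scalar modes on the square lattice, where the manifest symmetry group is $D_4\dot{+}T^2$. He showed that there are no hidden constraints when $V$ is irreducible \cite{cr1}. The main result of \cite{cr2}, Theorem III.1 there, can be stated as follows.

\begin{theorem}{\rm (Crawford)}\label{th:cr}
Let $d=2$, let $E$ be an irreducible representation by scalar modes, and let $V$ be the sum of two irreducible representations of $D_4\dot{+}T^2$. A homogeneous polynomial vector field on $V$ has an $\mathcal{E}(2)$-equivariant extension to $E$ if and only if it is admissible.
\end{theorem}

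His proof treats three configurations of wave vectors separately, and larger mode interactions are discussed without proof. Dawes, Matthews and Rucklidge \cite{dmr} used this work to compute normal forms and the stability of superlattice patterns. Hidden symmetries also enter the analysis of irreducible superlattice representations by Dionne, Silber and Skeldon \cite{dss}. We know of no general proof of sufficiency for more modes, for other lattices and dimensions, or for smooth vector fields.

There is also a second question. The coefficients of Crawford's extensions are Kronecker deltas in the wave vectors, so his theorem does not say whether an admissible vector field can come from a differential equation.

This paper answers both questions, and then makes condition (\ref{eq:adm}) explicit for the two most symmetric planar lattices.
\begin{enumerate}
\item Every smooth admissible vector field has a smooth equivariant extension to $E$, given by an explicit formula (Theorem \ref{th:ext}). The dimension, the number of modes and the tensor type of the fields are arbitrary. The wave vectors need not lie in a lattice.
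\item Every admissible polynomial vector field is the restriction of a Euclidean-symmetric differential operator. For smooth vector fields there are two cases (Theorem \ref{th:loc}).
\begin{enumerate}
\item Suppose that the rotations about each wave vector act trivially on its modes, as they always do in the plane. Then the smooth admissible vector fields have finitely many polynomial generators, and they are restrictions of differential operators of one fixed order.
\item Otherwise, unless the wave vectors are collinear, some real analytic admissible vector field is not the restriction of a symmetric differential operator of any order.
\end{enumerate}
It follows that, apart from the spectral condition at the origin, admissibility is the only general constraint on the finite jets produced by center manifold reduction (Corollary \ref{co:cm}).
\item For scalar modes on square and hexagonal lattices, the hidden constraints are generated by one rotation for each prime in an explicit finite set, and no smaller set of rotations suffices (Theorem \ref{th:lat}). In particular, Theorem IV.1 of \cite{cr2}, which asserts that binary mode interactions with reducible $E$ have no hidden constraints, needs an extra hypothesis. We give the exact one.
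\end{enumerate}

Several of our tools are borrowed. The extension formula rests on the inclusion--exclusion, or anchored, decomposition of a function of several variables \cite{ksww}. The finite generation argument adapts Noether's use of symmetric functions and combines it with theorems of Schwarz, Po\'enaru and Mather \cite{sch,poe,mat}. For polynomial invariants of permutation groupoids, finite generation is due to Pouzet and Thi\'ery \cite{pt}. Herbig and Pflaum \cite{hp} prove an invariant extension theorem for subsets that are not stable under a compact group. They assume that an invariant infinite jet is given along the subset, whereas (\ref{eq:adm}) concerns only values on $V$. A center manifold realization theorem for the hidden symmetries of networks appears in \cite{nrs}.

Section 2 fixes the notation. Section 3 proves the extension theorem, Section 4 treats differential operators, and Section 5 treats square and hexagonal lattices. Two supporting proofs are given in the Appendix.

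\section{Representations of $\euc$}

\subsection{$\euc$ on $E$}

Let $d\geq2$, and let $\rho$ be an orthogonal representation of $\Od$ on a finite-dimensional real space $W$. The motion $\gamma x=Qx+y$ acts on fields $u:\R^d\to W$ by $(\gamma u)(x)=\rho(Q)u(\gamma^{-1}x)$. We write $\T_y$ for translation by $y$.

Let $K\subset\R^d$ be a finite union of spheres about the origin, with radii $\kappa_j>0$. For $k\in K$ let $W_k$ be a nonzero subspace of $W_\C=W\otimes\C$, and assume that
\[
\rho(Q)W_k=W_{Qk},\qquad \overline{W_k}=W_{-k}.
\]
For $k\notin K$ put $W_k=0$. In a bifurcation problem $W_k$ is the space of critical modes with wave vector $k$. Following the construction of Melbourne used in \cite{cr1,cr2}, let $E$ be the Banach space of fields
\[
u(x)=\sum_{k\in K}u_k\,e^{ik\cdot x},\qquad u_k\in W_k,\quad u_{-k}=\overline{u_k},\quad \|u\|=\sum_k|u_k|<\infty .
\]
The Euclidean group acts on $E$ by the isometries
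\[
(Qu)_{Qk}=\rho(Q)u_k,\qquad (\T_yu)_k=e^{-ik\cdot y}u_k .
\]

Trivial $\rho$ gives the scalar modes of \cite{cr2}, with any multiplicities, and $\rho=\det$ gives pseudoscalar modes. The choice $W=\R^d$, $\rho(Q)=Q$, $W_k=k^\perp\otimes\C$ gives the transverse modes of an incompressible flow. See \cite{mel} for the role of these representations in bifurcation theory.

\subsection{The subspace $V$}

A pair $b=\{k,-k\}\subset K$ is called a {\em roll}. The letter $S$, with or without decorations, always denotes a finite union of rolls, and $\#S$ is the number of rolls in it. Let $\supp u=\{k:u_k\neq0\}$. Let $E_S$ be the space of $u\in E$ with $\supp u\subseteq S$, and let $P_S:E\to E_S$ delete all other modes. Then $P_S$ commutes with translations and $QP_S=P_{QS}Q$.

Fix a nonempty finite union of rolls $A$ and set $V=E_A$. Periodic boundary conditions correspond to $A=K\cap\lat$ for a lattice $\lat$ of wave vectors. Translations preserve $V$, and
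\[
V\cap Q^{-1}V=E_{A\cap Q^{-1}A}.
\]

Admissible vector fields are defined by (\ref{eq:adm}). Likewise a function $J:V\to\R$ is admissible if $J(\gamma u)=J(u)$ whenever $u,\gamma u\in V$. These conditions are imposed on linear subspaces, so the homogeneous parts of an admissible polynomial are admissible. Since $0\notin K$, any $F$ that commutes with translations has $F(0)=0$.

We call $V$ {\em spinless} if, for each $k\in A$, every $Q\in\mathrm{SO}(d)$ with $Qk=k$ acts trivially on $W_k$. This holds for scalar and pseudoscalar modes, and for all modes when $d=2$. It fails for transverse modes when $d\geq3$.

\subsection{Invariant differential operators}

Let $j^mu(x)$ be the list of derivatives of $u$ at $x$ of order at most $m$. An {\em invariant operator of order $m$} is a map
\begin{equation}
\N(u)(x)=f(j^mu(x)),\label{eq:op}
\end{equation}
with $f$ smooth, that is defined on all smooth fields and commutes with $\euc$. Its values are either $W$-valued fields or scalar fields. It is {\em polynomial} if $f$ is a polynomial. Throughout, smooth means $C^\infty$.

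The equation $\N|_V=F$ means that $\N(u)=F(u)$ as fields for all $u\in V$. No projection onto $V$ is applied.

\section{Extension from $V$ to $E$}

\begin{theorem}\label{th:ext}
Let $F:V\to V$ be smooth. There is a smooth $\euc$-equivariant vector field $\F:E\to E$ with $\F|_V=F$ if and only if $F$ is admissible. The extension can be chosen to depend linearly on $F$, and to be a homogeneous polynomial of degree $n$ whenever $F$ is.
\end{theorem}
\begin{pf}
If $\F$ exists and $u,\gamma u\in V$, then $F(\gamma u)=\F(\gamma u)=\gamma\F(u)=\gamma F(u)$. This proves necessity. Sufficiency and the remaining assertions are proved in Lemma \ref{le:sum} below.
\end{pf}

\subsection{Decomposition by rolls}

Let $F$ be smooth and admissible. Let $\mathcal S$ be the family of all $S$ such that $QS\subseteq A$ for some $Q\in\Od$, and put
\[
Y=\bigcup_{Q\in\Od}QV=\bigcup_{S\in\mathcal S}E_S .
\]
Extend $F$ to a map $Y\to E$ by setting $F(Qu)=QF(u)$ for $u\in V$. Condition (\ref{eq:adm}) says that this is well defined. The extended map commutes with $\euc$ and is smooth on each $E_S$, $S\in\mathcal S$.

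As an example, suppose that $F$ couples rolls only in pairs. For a state $u_1+u_2$ made of two rolls, the coupling is $F(u_1+u_2)-F(u_1)-F(u_2)$. To extend $F$ to a state with many rolls, one adds up the terms $F(u_i)$ and the couplings of all pairs that are congruent to a pair in $A$. For the general case, define
\begin{equation}
F_S(u)=\sum_{S'\subseteq S}(-1)^{\#S-\#S'}F(P_{S'}u),\qquad S\in\mathcal S,\ u\in E.\label{eq:FS}
\end{equation}

\begin{lemma}\label{le:FS}
The maps $F_S:E\to E$ are smooth and have the following properties.
\begin{enumerate}
\item $F_S$ commutes with translations, and $F_{QS}(Qu)=QF_S(u)$ for $Q\in\Od$.
\item $F_S=F_S\circ P_S$, and $F_S(u)=0$ unless $S\subseteq\supp u$.
\item $F(u)=\sum_{S\subseteq A}F_S(u)$ for $u\in V$.
\item If $S$ consists of the rolls $b_1,\ldots,b_s$, then, with derivatives taken in $E_S$,
\begin{equation}
F_S(u)=\int_{[0,1]^s}D^sF\Big(\sum_it_iP_{b_i}u\Big)[P_{b_1}u,\ldots,P_{b_s}u]\,dt.\label{eq:int}
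\end{equation}
\end{enumerate}
\end{lemma}
\begin{pf}
Smoothness, the first property and $F_S=F_S\circ P_S$ hold term by term in (\ref{eq:FS}). If $P_bu=0$ for a roll $b\subseteq S$, the terms $S'$ and $S'\cup b$ cancel in pairs. In the sum in the third property, the coefficient of $F(P_{S'}u)$ is $\sum_{S'\subseteq S\subseteq A}(-1)^{\#S-\#S'}$, which is $1$ for $S'=A$ and $0$ otherwise. Formula (\ref{eq:int}) is the fundamental theorem of calculus, applied to $F(\sum t_iP_{b_i}u)$ once in each $t_i$.
\end{pf}

\subsection{Summation over all sets of rolls}

The extension will be
\begin{equation}
\F(u)=\sum_{S\in\mathcal S}F_S(u).\label{eq:ext}
\end{equation}

\begin{lemma}\label{le:est}
For each integer $r\geq0$ and each $R>0$ there is a constant $C_{r,R}$ such that
\[
\sum_{S\in\mathcal S}\big\|D^rF_S(u)[v_1,\ldots,v_r]\big\|\leq C_{r,R}\,\|v_1\|\cdots\|v_r\|\qquad\mbox{for }\|u\|\leq R.
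\]
\end{lemma}
\begin{pf}
We may assume $\|v_j\|=1$. Each $F|_{E_S}$ is conjugate by an isometry to a restriction of $F|_V$. Hence its derivatives of order at most $\#A+r$ are bounded on the ball of radius $R$ by a constant $M$ that does not depend on $S$. For a roll $b$ put
\[
w_b=\|P_bu\|+\sum_{j=1}^r\|P_bv_j\|,\qquad\mbox{so that}\qquad\sum_bw_b\leq R+r.
\]
Differentiating (\ref{eq:int}) $r$ times gives at most $(s+1)^r$ terms. In each term, the $i$th of the $s$ displayed arguments is $P_{b_i}u$ or some $P_{b_i}v_j$. Every additional argument has the form $\sum_it_iP_{b_i}v_j$ and has norm at most $1$. Therefore
\[
\big\|D^rF_S(u)[v_1,\ldots,v_r]\big\|\leq(s+1)^rM\,w_{b_1}\cdots w_{b_s}.
\]
The sum of $w_{b_1}\cdots w_{b_s}$ over all sets of $s$ rolls is at most $(R+r)^s$, and only values $s\leq\#A$ occur.
\end{pf}

\begin{lemma}\label{le:sum}
The series (\ref{eq:ext}) defines an extension with all the properties stated in Theorem \ref{th:ext}.
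\end{lemma}
\begin{pf}
By Lemma \ref{le:est}, the formula $\F_r(u)[v_1,\ldots,v_r]=\sum_SD^rF_S(u)[v_1,\ldots,v_r]$ defines a bounded $r$-linear map $\F_r(u)$, and $\F_0=\F$. Apply Taylor's formula with integral remainder to each term and sum under the integral sign. For $\|u\|,\|u+v\|\leq R$ this gives
\[
\big\|\F_r(u+v)-\F_r(u)-\F_{r+1}(u)[v,\,\cdot\,]\big\|\leq\tfrac12C_{r+2,R}\|v\|^2 .
\]
Thus $\F_r$ is Fr\'echet differentiable with derivative $\F_{r+1}$, and $\F$ is smooth.

Since $\Od$ permutes $\mathcal S$, the first part of Lemma \ref{le:FS} shows that $\F$ is equivariant. For $u\in V$ only sets $S\subseteq A$ contribute, by the second part, so $\F(u)=F(u)$ by the third.

The construction is linear in $F$. If $F$ is homogeneous of degree $n$, then so is $\F$. Being smooth, $\F(u)$ then equals $D^n\F(0)[u,\ldots,u]/n!$.
\end{pf}

\section{Extension by differential operators}

If an invariant operator maps $V$ into itself, its restriction is admissible. The next theorem determines when the converse holds.

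\begin{theorem}\label{th:loc}
\begin{enumerate}
\item[{\rm(a)}] Every admissible polynomial vector field is the restriction of a polynomial invariant operator.
\item[{\rm(b)}] Suppose that $V$ is spinless. There are a finite list $J$ of admissible polynomial functions and finitely many admissible polynomial vector fields $X_j$ such that the smooth admissible vector fields are exactly those of the form
\begin{equation}
F(u)=\sum_jh_j(J(u))\,X_j(u),\qquad h_j\mbox{ smooth}.\label{eq:nf}
\end{equation}
There is an integer $m$, independent of $F$, such that each of them is the restriction of an invariant operator of order $m$. If $\rho$ is trivial, one can take $m=|A|(|A|+1)^2$.
\item[{\rm(c)}] Suppose that $V$ is not spinless and that $A$ is not contained in a line. Then the orders needed in {\rm(a)} are unbounded. There is a real analytic admissible vector field that does not agree near $0\in V$ with any invariant operator, and no normal form (\ref{eq:nf}) exists.
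\end{enumerate}
\end{theorem}
\begin{pf}
The three parts are proved in the next three subsections; see Lemmas \ref{le:poly}, \ref{le:gen} and \ref{le:spin}.
\end{pf}

\subsection{Polynomial vector fields}

\begin{lemma}\label{le:interp}
Let $U$ be a finite-dimensional representation of $\Od$, and let $Z\subset(\R^d)^n$ be finite. Suppose that $B:Z\to U$ satisfies $B(Q\mathbf k)=Q\,B(\mathbf k)$ whenever $\mathbf k,Q\mathbf k\in Z$. Then $B$ is the restriction of an $\Od$-equivariant polynomial map $(\R^d)^n\to U$. If $Z=A^n$ and the action on $U$ is trivial, this map can be chosen with degree at most $|A|(|A|+1)^2$ in each of its $n$ vector arguments.
\end{lemma}
\begin{pf}
This is proved in the Appendix.
\end{pf}

\begin{lemma}\label{le:poly}
For every admissible polynomial vector field $F$ there is a polynomial invariant operator $\hat F$ with $\hat F|_V=F$. For every admissible polynomial function $J$ there is a scalar-valued polynomial invariant operator $\hat J$ with $\hat J(u)(x)=J(u)$ for all $u\in V$ and all $x$. If $\rho$ is trivial, these operators can be taken of order $|A|(|A|+1)^2$.
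\end{lemma}
\begin{pf}
We may assume that $F$ is homogeneous of degree $n\geq1$. The polynomial $u\mapsto F(u)(0)\in W$ comes from a symmetric $n$-linear form on $V$. Extend this form complex-linearly to $V\otimes\C=\bigoplus_{k\in A}W_ke^{ik\cdot x}$. For $\mathbf k=(k_1,\ldots,k_n)\in A^n$ let $B(\mathbf k)$ be its restriction to $W_{k_1}\times\cdots\times W_{k_n}$. Composing with orthogonal projections, we regard $B(\mathbf k)$ as an element of the space $U$ of $n$-linear maps $W_\C^n\to W_\C$. Since $F(u)(x)=F(\T_{-x}u)(0)$,
\begin{equation}
F(u)(x)=\sum_{\mathbf k\in A^n}B(\mathbf k)[u_{k_1},\ldots,u_{k_n}]\,e^{i(k_1+\cdots+k_n)\cdot x}.\label{eq:ker}
\end{equation}
On $E_{A\cap Q^{-1}A}$ we have $F(Qu)(0)=\rho(Q)F(u)(0)$. Polarizing this identity gives the hypothesis of Lemma \ref{le:interp}. Hence $B$ extends to an equivariant polynomial $\sum_\alpha k_1^{\alpha_1}\cdots k_n^{\alpha_n}B_\alpha$, where the $\alpha_i$ are multi-indices. Define
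\[
\hat F(u)=\mathrm{Re}\sum_\alpha B_\alpha\big[(-i\partial)^{\alpha_1}u,\ldots,(-i\partial)^{\alpha_n}u\big].
\]
By (\ref{eq:ker}), $\hat F|_V=F$. Equivariance of the polynomial shows that $\hat F$ commutes with $\euc$ on trigonometric polynomials. It therefore does so on all smooth fields, since every finite jet is attained by a trigonometric polynomial. The order of $\hat F$ is the largest $|\alpha_i|$.

For $J$, use the same argument with $J(u)$ in place of $F(u)(0)$.
\end{pf}

\subsection{Smooth vector fields with $V$ spinless}

We use two classical results.
\begin{itemize}
\item {\em Schwarz and Po\'enaru} \cite{sch,poe}. Let a compact Lie group act linearly on finite-dimensional real spaces $U$ and $U'$. Let $I$ be a finite list of generators of the invariant polynomials on $U$. There are finitely many equivariant polynomial maps $M_j:U\to U'$ such that every smooth equivariant map $U\to U'$ equals $\sum_jg_j(I)M_j$ with $g_j$ smooth.
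\item {\em Mather's division theorem} \cite{mat}. Let $g(t,z)$ be smooth on $\R\times\R^a$, and let $e\geq1$. There are smooth functions $\tilde g(t,z,\lambda)$ and $g_j(z,\lambda)$, defined for all $\lambda\in\R^e$, such that
\[
g(t,z)=\Big(t^e+\sum_{j=0}^{e-1}\lambda_jt^j\Big)\tilde g(t,z,\lambda)+\sum_{j=0}^{e-1}g_j(z,\lambda)\,t^j .
\]
\end{itemize}
The first result will be applied to the closure of the translations in $\mathrm{GL}(V)$, which is a torus.

Assume in this subsection that $V$ is spinless. For nonempty $S\subseteq A$ put
\[
O_S=\{Q\in\Od:QS\subseteq A\},\qquad \hat S=\bigcap_{Q\in O_S}Q^{-1}A .
\]
Then $S\subseteq\hat S\subseteq A$. An admissible $F$ maps $E_S$ into $E_{\hat S}$, because $QF(u)=F(Qu)\in V$ for $u\in E_S$ and $Q\in O_S$.

Let $\mathcal Q_S$ be the set of linear maps $q:E_{\hat S}\to V$ obtained by restricting elements $Q\in O_S$. This set is finite. Indeed, suppose that $Q$ and $Q'$ have the same determinant and induce the same map $\hat S\to A$. Then $Q^{-1}Q'$ is a rotation fixing each $k\in\hat S$, so it acts trivially on $E_{\hat S}$. This is the only place where we use that $V$ is spinless.

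For $q\in\mathcal Q_S$ and $u\in V$ write $qS=QS$ and $q^*u=q^{-1}P_{qS}u=P_SQ^{-1}u$. Call a map on $E_S$ {\em full} if it vanishes at every $u$ with $\supp u\neq S$. For a map $\Phi:E_S\to E_{\hat S}$ and a function $I:E_S\to\R$, define
\[
\Phi^\sharp(u)=\sum_{q\in\mathcal Q_S}q\,\Phi(q^*u),\qquad I^\sharp(u)=\sum_{q\in\mathcal Q_S}I(q^*u),\qquad u\in V.
\]

\begin{lemma}\label{le:sharp}
If $\Phi$ is full and commutes with translations, then $\Phi^\sharp$ is admissible. If $I$ is full and invariant under translations, then $I^\sharp$ is admissible.
\end{lemma}
\begin{pf}
Each term of $\Phi^\sharp$ commutes with translations, since $\Od$ normalizes them. Let $Q'\in\Od$ and $u,Q'u\in V$. Only those $q$ with $qS\subseteq\supp u$ contribute to $\Phi^\sharp(u)$. The map $q\mapsto Q'q$ is a bijection from these onto the elements $q'\in\mathcal Q_S$ with $q'S\subseteq\supp Q'u$. Also $(Q'q)^*(Q'u)=q^*u$. Hence $\Phi^\sharp(Q'u)=Q'\Phi^\sharp(u)$. The proof for $I$ is the same.
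\end{pf}

Choose generators $I=(I_1,\ldots,I_a)$ of the translation-invariant polynomials on $E_S$. We may take each $I_\alpha$ to be nonconstant and homogeneous in each roll separately.

\begin{lemma}\label{le:div}
There are a finite list $J_S$ of admissible polynomial functions and a finite set of multi-indices $\beta$ with the following property. For every smooth $g:\R^a\to\R$ there are smooth functions $g_\beta$ such that
\begin{equation}
g(I(q^*u))=\sum_\beta g_\beta(J_S(u))\,I(q^*u)^\beta\qquad\mbox{for all }u\in V,\ q\in\mathcal Q_S.\label{eq:div}
\end{equation}
\end{lemma}
\begin{pf}
Let $S_\alpha\subseteq S$ be the union of the rolls in which $I_\alpha$ has positive degree. Then $I_\alpha$ depends only on $P_{S_\alpha}u$, and it is a full function on $E_{S_\alpha}$. Put
\[
\chi_\alpha(t;u)=\prod_{q\in\mathcal Q_{S_\alpha}}\big(t-I_\alpha(q^*u)\big).
\]
The power sums of the roots of this monic polynomial are the functions $(I_\alpha^j)^\sharp$, $j\geq1$, formed with respect to $S_\alpha$. They are admissible by Lemma \ref{le:sharp}. By Newton's identities, the coefficients of $\chi_\alpha$ are admissible polynomials. Let $J_S$ list these coefficients for all $\alpha$. Since $O_S\subseteq O_{S_\alpha}$,
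\begin{equation}
\chi_\alpha(I_\alpha(q^*u);u)=0\qquad\mbox{for all }u\in V,\ q\in\mathcal Q_S.\label{eq:root}
\end{equation}

Divide $g(t_1,\ldots,t_a)$ by the general monic polynomial in $t_1$ of degree $\deg\chi_1$. Divide the coefficients of the remainder in the same way with respect to $t_2$, and continue. We obtain smooth functions $g_\beta(\lambda)$, for $0\leq\beta_\alpha<\deg\chi_\alpha$, where $\lambda$ lists the coefficients of all $a$ divisors. They satisfy $g(t)=\sum_\beta g_\beta(\lambda)t^\beta$ whenever each $t_\alpha$ is a root of its divisor. By (\ref{eq:root}) we may substitute $\lambda=J_S(u)$ and $t=I(q^*u)$.
\end{pf}

The coefficients $g_\beta(J_S(u))$ in (\ref{eq:div}) do not depend on $q$, so they can be taken outside a sum over $q$.

\begin{lemma}\label{le:gen}
Part {\rm(b)} of Theorem \ref{th:loc} holds.
\end{lemma}
\begin{pf}
Every vector field (\ref{eq:nf}) with $J$ and $X_j$ admissible is admissible. Conversely, let $F$ be smooth and admissible, and let $S\subseteq A$ consist of the rolls $b_1,\ldots,b_s$, where $s\geq1$. By (\ref{eq:int}), on $E_S$ we have
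\[
F_S(u)=M(u)[P_{b_1}u,\ldots,P_{b_s}u],\qquad M(u)=\int_{[0,1]^s}D^sF\Big(\sum_it_iP_{b_i}u\Big)dt .
\]
Here $M$ is a smooth map from $E_S$ to the multilinear maps $E_{b_1}\times\cdots\times E_{b_s}\to E_{\hat S}$, and it is equivariant under translations. By Schwarz and Po\'enaru, $M=\sum_jg_j(I)M_j$. Hence
\[
F_S=\sum_jg_j(I)\,\Phi_j\quad\mbox{on }E_S,\qquad \Phi_j(u)=M_j(u)[P_{b_1}u,\ldots,P_{b_s}u].
\]
The $\Phi_j$ are full polynomial maps that commute with translations and do not depend on $F$. Lemma \ref{le:div} gives
\begin{equation}
F_S^\sharp=\sum_{j,\beta}g_{j\beta}(J_S)\,(I^\beta\Phi_j)^\sharp ,\label{eq:Fsharp}
\end{equation}
and each $(I^\beta\Phi_j)^\sharp$ is admissible by Lemma \ref{le:sharp}.

On the other hand, $qF_S(q^*u)=F_{qS}(u)$ by Lemma \ref{le:FS}. Every subset of $A$ congruent to $S$ under $\Od$ occurs as $qS$ for the same number of $q$, because composition with a congruence between two such subsets matches the corresponding $q$. So $F_S^\sharp$ is a positive integer multiple of the sum of $F_{S'}$ over all $S'\subseteq A$ congruent to $S$. Choose one $S$ in each congruence class. Since $F=\sum_{S'\subseteq A}F_{S'}$ and $F_\emptyset=0$, the vector field $F$ is a linear combination of the corresponding expressions (\ref{eq:Fsharp}). This proves (\ref{eq:nf}), with $J$ the union of the lists $J_S$.

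Finally, in the notation of Lemma \ref{le:poly}, put
\[
\N(u)(x)=\sum_jh_j\big(\hat J(u)(x)\big)\,\hat X_j(u)(x).
\]
This is an invariant operator with $\N|_V=F$. Its order is at most the largest order of the finitely many operators $\hat J$ and $\hat X_j$.
\end{pf}

\subsection{Smooth vector fields with $V$ not spinless}

\begin{lemma}\label{le:spin}
Part {\rm(c)} of Theorem \ref{th:loc} holds.
\end{lemma}
\begin{pf}
\begin{enumerate}
\item For non-parallel $k,l\in K$, let $\tau_{kl}$ be the reflection whose normal is the component of $l$ perpendicular to $k$. It fixes $k$, so it acts on $W_k$ as a Hermitian involution. Put $\phi_{kl}(u)=\langle\rho(\tau_{kl})u_k,u_k\rangle$. This real function is invariant under translations. It is unchanged when $k$ or $l$ changes sign, and $\phi_{Qk,Ql}(Qu)=\phi_{kl}(u)$. For a smooth $h:\R\to\R$ with $h(0)=0$, define a vector field on $V$ by
\[
F^h(u)_l=\sum_{k\in A,\ k\nparallel l}h(\phi_{kl}(u))\,u_l .
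\]
Only $k,l\in\supp u$ contribute, so $F^h$ is admissible.

\item Fix $k\in A$ such that some rotation fixing $k$ acts nontrivially on $W_k$; then $d\geq3$. Fix $l\in A$ not parallel to $k$. A rotation fixing $k$ is a product of an even number of reflections fixing $k$. Hence these reflections do not all act in the same way on $W_k$. Each of them has the form $Q_\theta^{-1}\tau_{kl}Q_\theta$, where $Q_\theta$ is the rotation through some angle $\theta$ in some plane perpendicular to $k$. A Hermitian operator is determined by its quadratic form. We can therefore choose the plane, and an arbitrarily small $u\in E_{\{\pm k\}}$, so that the trigonometric polynomial
\[
\phi(\theta)=\phi_{kl}(Q_\theta u)
\]
is not constant. Note that $Q_\theta u\in E_{\{\pm k\}}\subset V$ for all $\theta$.

\item Choose $v\in E_{\{\pm l\}}$ with $v(0)\neq0$. Since $\phi_{lk}$ is quadratic in $v$, we have $DF^h(Q_\theta u)v=2h(\phi(\theta))v$. Suppose that $F^h$ agrees near $0$ with an invariant operator (\ref{eq:op}). Differentiate $\N(Q_\theta u+tv)=Q_\theta\N(u+tQ_\theta^{-1}v)$ at $t=0$ and evaluate at $x=0$:
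\[
2h(\phi(\theta))\,v(0)=\rho(Q_\theta)\,Df(j^mu(0))\big[j^m(Q_\theta^{-1}v)(0)\big].
\]
Let $w$ be the degree of $\rho(Q_\theta)$ as a trigonometric polynomial. The right side is a trigonometric polynomial of degree at most $m+2w$, and hence so is $h(\phi(\theta))$.

\item For $h(t)=t^n$ this gives $m\geq n-2w$, so the orders in (a) are unbounded. For $h(t)=e^t-1$ it would make $e^\phi$ a trigonometric polynomial. That is impossible, since its derivative $\phi'e^\phi$ would then have larger degree than $e^\phi$. Thus this $F^h$ agrees with no invariant operator near $0$. It also has no representation (\ref{eq:nf}), because Lemma \ref{le:poly} would turn one into such an operator.
\end{enumerate}
\end{pf}

\subsection{Center manifolds}

Let $A=K\cap\lat$ for a lattice $\lat$. Let $G$ in (\ref{eq:ev}) be an invariant operator with $G(0)=0$, and let $L=DG(0)$ have matrix symbol $L(k)$. We say that the equation has {\em critical space $V$} if, for every $k\in\lat$, the generalized eigenspaces of $L(k)$ for eigenvalues on the imaginary axis add up to $W_k$.

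Center manifold reduction produces series $\Psi(u)=u+\Psi_2(u)+\cdots$ and $F=L|_V+F_2+\cdots$, the formal solution of
\begin{equation}
D\Psi(u)F(u)=G(\Psi(u)),\qquad u\in V.\label{eq:cm}
\end{equation}
Here $F_n$ and $\Psi_n$ are homogeneous of degree $n$. The values of $F_n$ lie in $V$. Those of $\Psi_n$ are trigonometric polynomials with wave vectors in $\lat$ and zero spectral projection on $V$.

\begin{corollary}\label{co:cm}
For any such equation with critical space $V$, every $F_n$ is admissible. Conversely, let $F$ be a smooth admissible vector field such that $DF(0)$ has all its eigenvalues on the imaginary axis. Assume that $F$ is a polynomial or that $V$ is spinless. Then there is an $\euc$-equivariant semilinear parabolic system with critical space $V$ for which $V$ is invariant, the dynamics on $V$ is exactly $\dot u=F(u)$, and all other modes on $\lat$ are linearly damped.
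\end{corollary}
\begin{pf}
This is proved in the Appendix.
\end{pf}

\section{Mode interactions on square and hexagonal lattices}

Identify $\R^2$ with $\C$, and let $\lat$ be $\Z[i]$ or $\Z[e^{2\pi i/3}]$. Let $\mu$ be the group of units of $\lat$ and let $\sigma$ be complex conjugation. Together they generate the point group $H$, which is $D_4$ or $D_6$.

We take $\nu$ scalar fields with critical wave numbers $\kappa_1,\ldots,\kappa_\nu$, not necessarily distinct, each the length of a lattice vector. Thus $W=\R^\nu$, the space $W_k$ is spanned by the coordinate vectors $e_j$ with $\kappa_j=|k|$, and $A=K\cap\lat$.

The ring $\lat$ has unique factorization. A rational prime $p$ is {\em split} if $p=\pi_p\bar\pi_p$ with $\pi_p,\bar\pi_p$ non-associate primes of $\lat$. This means $p\equiv1\pmod4$ for the square lattice and $p\equiv1\pmod3$ for the hexagonal lattice. Every other prime of $\lat$ is associate to its conjugate.

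For split $p$, let $R_p$ be multiplication by $\pi_p/\bar\pi_p$. These rotations are familiar as generators of the coincidence rotations of $\lat$ \cite{pbr}. Put
\[
S_p=A\cap\bar\pi_p\lat,\qquad V_p=E_{S_p}=V\cap R_p^{-1}V .
\]
If $r(t)$ is the number of $k\in\lat$ with $|k|^2=t$, then $\dim V_p=\sum_jr(\kappa_j^2/p)$. Define
\begin{equation}
\mathcal P=\Big\{p\mbox{ split}:\ \sum_{j=1}^\nu r(\kappa_j^2/p)>4\Big\}.\label{eq:P}
\end{equation}
Table 1 gives examples.

\begin{table}[ht]
\begin{center}
Table 1. Primes whose rotations constrain the normal form

\medskip
\begin{tabular}{llcl}
Lattice&$(\kappa_1^2,\ldots,\kappa_\nu^2)$&$\dim V$&$\mathcal P$\\ \hline
square&$(5)$&8&empty\\
square&$(25)$ or $(50)$&12&$\{5\}$\\
square&$(65)$&16&$\{5,13\}$\\
square&$(125)$&16&$\{5\}$\\
square&$(1105)$&32&$\{5,13,17\}$\\
square&$(5,13)$&16&empty\\
square&$(5,5)$ or $(5,10)$&16&$\{5\}$\\
hexagonal&$(1,3)$&12&empty\\
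hexagonal&$(7)$&12&$\{7\}$
\end{tabular}
\end{center}
\end{table}

\begin{theorem}\label{th:lat}
An $H\dot{+}T^2$-equivariant vector field $F$ on $V$ is admissible if and only if
\begin{equation}
F(R_pu)=R_pF(u)\qquad\mbox{for all }u\in V_p\label{eq:Rp}
\end{equation}
holds for every $p\in\mathcal P$. No set of fewer than $|\mathcal P|$ rotations or reflections can replace the $R_p$, even for homogeneous polynomial $F$. In particular, all smooth $H\dot{+}T^2$-equivariant vector fields extend equivariantly to $E$ if and only if $\mathcal P$ is empty.
\end{theorem}
\begin{pf}
Condition (\ref{eq:Rp}) is a case of (\ref{eq:adm}), so it is necessary. Sufficiency is Lemma \ref{le:suff}. By Lemma \ref{le:min}, a subset of $\mathrm O(2)$ that suffices must meet $HR_pH$ for each $p\in\mathcal P$. The double coset $HR_pH$ consists of the rotations in $\mu R_p^{\pm1}$ and their products with $\sigma$, so these double cosets are disjoint. The last assertion now follows from Theorem \ref{th:ext}.
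\end{pf}

\subsection{Sufficiency of the rotations $R_p$}

Suppose that $Q\in\mathrm O(2)$ maps some nonzero lattice vector into $\lat$. Then $Q$ or $\sigma Q$ is multiplication by a quotient $\zeta$ of elements of $\lat$, with $\zeta\bar\zeta=1$. By unique factorization,
\begin{equation}
Q=\eta\prod_pR_p^{a_p},\qquad\eta\in H,\label{eq:fact}
\end{equation}
with finitely many nonzero integers $a_p$. Let $v_\varpi(k)$ be the exponent of a prime $\varpi$ in $k$. For nonzero $k\in\lat$,
\begin{equation}
Qk\in\lat\iff-v_{\pi_p}(k)\leq a_p\leq v_{\bar\pi_p}(k)\quad\mbox{for all split }p.\label{eq:box}
\end{equation}
We also use the reflection $\tau_p=\sigma R_p$. It sends $\bar\pi_pz$ to $\bar\pi_p\bar z$, so it preserves $S_p$ and $V_p$. For $H$-equivariant $F$, condition (\ref{eq:Rp}) says that $F$ commutes with $\tau_p$ on $V_p$.

\begin{lemma}\label{le:suff}
If $F$ is $H\dot{+}T^2$-equivariant and satisfies (\ref{eq:Rp}) for all $p\in\mathcal P$, then $F$ is admissible.
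\end{lemma}
\begin{pf}
\begin{enumerate}
\item We first show that (\ref{eq:Rp}) also holds for split $p\notin\mathcal P$. The dimension of $V_p$ is a multiple of $|\mu|$, and there is nothing to prove if it is zero. So we may assume that the lattice is square and $S_p=\{\pm k,\pm ik\}$, with one amplitude for each wave vector. A suitable product $\tau$ of $\tau_p$ with a unit is the reflection that fixes $k$ and reverses $ik$.

The space $V_p$ is the fixed point subspace in $V$ of the translations $\T_y$ with $y\cdot l\in2\pi\Z$ for all $l\in\bar\pi_p\lat$. Hence $F$ preserves $V_p$. The vectors in $V_p$ with real amplitudes are those fixed by $-1\in\mu$, so $F$ preserves the set of these too. Each of them is fixed by $\tau$.

Since $k$ and $ik$ are independent, every $u\in V_p$ can be written as $\T_yu_0$, where $u_0$ has real amplitudes. Then
\[
F(\tau u)=F(\T_{\tau y}u_0)=\T_{\tau y}F(u_0)=\T_{\tau y}\tau F(u_0)=\tau F(u).
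\]
This gives (\ref{eq:Rp}).

\item Now let $u,Qu\in V$ with $u\neq0$, and write $Q$ as in (\ref{eq:fact}). The inequalities (\ref{eq:box}) hold for every $k\in\supp u$, and they remain true when any $a_p$ is moved toward zero. Therefore, if the factors $R_p^{\pm1}$ of $Q$ are applied to $u$ one at a time, every intermediate vector lies in $V$. Each step commutes with $F$ by (\ref{eq:Rp}), read forward or backward, and so does $\eta$. Hence $F(Qu)=QF(u)$. Together with translation equivariance, this gives (\ref{eq:adm}).
\end{enumerate}
\end{pf}

\subsection{Independence of the rotations $R_p$}

\begin{lemma}\label{le:min}
For each $p\in\mathcal P$ there is a homogeneous polynomial $H\dot{+}T^2$-equivariant vector field that violates (\ref{eq:Rp}), but commutes on $V\cap Q^{-1}V$ with every $Q\in\mathrm O(2)$ outside $HR_pH$.
\end{lemma}
\begin{pf}
\begin{enumerate}
\item We claim that $QS_p\subseteq A$ implies $Q\in H\cup HR_p$. Take $\bar\pi_pz\in S_p$, and let $\varpi$ be a prime factor of any split prime. Replacing each factor $\varpi$ of $z$ by $\bar\varpi$ gives an element $\bar\pi_pz'\in S_p$ with $v_\varpi(z')=0$. Applying (\ref{eq:box}) to these elements gives $a_{p'}=0$ for $p'\neq p$ and $0\leq a_p\leq1$, as claimed. The choice $\varpi=\pi_p$ also shows that $S_p\not\subseteq\sigma S_p$.

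\item Next we find $u^*\in V_p$ that is fixed by no orientation-reversing motion. The amplitudes in $V_p$ are indexed by the pairs $(j,k)$ with $k\in S_p$ and $|k|=\kappa_j$. These pairs fall into $\mu$-orbits.

If there is only one orbit, then $|\mu|=\dim V_p>4$ and the lattice is hexagonal. Give the three rolls nonzero amplitudes of different moduli. The linear part of any symmetry of this vector preserves three distinct lines, so it is $\pm1$.

If there are at least two orbits, let $u^{(1)}$ have amplitude $1$ on one orbit and let $u^{(2)}$ have amplitude $2$ on another, with all other amplitudes zero. Each of these vectors has only countably many symmetries. A symmetry $x\mapsto Qx+z$ of $u^{(1)}+\T_yu^{(2)}$ preserves the moduli of the amplitudes, so it fixes both summands. Thus it is a symmetry of $u^{(1)}$, and $x\mapsto Qx+z+(Q-1)y$ is a symmetry of $u^{(2)}$. If $Q$ is a reflection, then $Q-1$ has rank one, and these conditions confine $y$ to a countable union of lines. Choose $y$ outside this union and put $u^*=u^{(1)}+\T_yu^{(2)}$.

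\item The compact group $\mu\dot{+}T^2$ acts on $V_p$ by orientation-preserving motions. By the second step, $u^*$ and $\tau_pu^*$ lie in different orbits. Invariant polynomials separate the orbits of a compact group, so some homogeneous invariant polynomial $I_1$ on $V_p$ has $I_1\circ\tau_p\neq I_1$. Put $I_0(u)=I_1(u)\prod_{k\in S_p}|u_k|^2$, so that also $I_0\circ\tau_p\neq I_0$. On $V$ define
\[
I(u)=I_0(P_{S_p}u)+I_0(P_{S_p}\sigma u),\qquad F(u)=I(u)\,u .
\]
Then $F$ is $H\dot{+}T^2$-equivariant. Since $S_p\not\subseteq\sigma S_p$, we have $I=I_0$ on $V_p$. Hence $F$ violates (\ref{eq:Rp}).

\item Let $u,Qu\in V$. If $I(u)\neq0$, then $\supp u$ contains $S_p$ or $\sigma S_p$, so $Q\in H\cup HR_pH$ by the first step. This set is closed under inversion, so the same conclusion follows from $I(Qu)\neq0$. For all other $Q$, both $F(Qu)$ and $QF(u)$ vanish.
\end{enumerate}
\end{pf}

\subsection{Binary mode interactions with $E$ reducible}

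Theorem IV.1 of \cite{cr2} concerns the square lattice with $\nu=2$, where each field contributes one irreducible representation of $D_4\dot{+}T^2$. It asserts that every homogeneous equivariant vector field extends to $E$.

In this situation $r(\kappa_j^2)\leq8$, so each $\kappa_j^2$ has at most one split prime factor, counted with multiplicity. Hence $r(\kappa_j^2/p)$ is $4$ if $p$ divides $\kappa_j^2$ and is $0$ otherwise. Theorem \ref{th:lat} gives the following correction.

\begin{corollary}
For these binary mode interactions, all homogeneous $D_4\dot{+}T^2$-equivariant vector fields extend equivariantly to $E$ if and only if $\kappa_1^2$ and $\kappa_2^2$ have no common prime factor $p\equiv1\pmod4$.
\end{corollary}

The failure is easy to see directly for $\kappa_1^2=\kappa_2^2=5$. This is the representation for Hopf bifurcation on a square superlattice, a problem studied by Dawes \cite{daw}. Combine the two real fields into one complex field, whose Fourier amplitudes $z_k$, $k\in A$, are eight independent complex numbers. The group $D_4$ acts simply transitively on $A$. With $k_0=2+i$, the cubic vector field
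\[
F(z)_{\eta k_0}=|z_{\eta(ik_0)}|^2\,z_{\eta k_0},\qquad\eta\in D_4,
\]
commutes with $D_4\dot{+}T^2$ and with the phase shifts $z\mapsto e^{i\theta}z$.

Let $\tau$ be the reflection fixing $k_0$. Let $z_{k_0}=z_{ik_0}=1$, with all other amplitudes zero. Then $\tau z\in V$, but $F(\tau z)_{k_0}=0$ and $(\tau F(z))_{k_0}=1$. So $F$ has no equivariant extension.

The proof in \cite{cr2} reuses the construction for a single field. There translation symmetry makes this hidden reflection automatic, as in the first step of Lemma \ref{le:suff}. That is no longer so when two fields have modes on the same sublattice $\bar\pi_p\lat$.

\section{Conclusions}

For any finite set of nonzero wave vectors, condition (\ref{eq:adm}) contains all the constraints that Euclidean symmetry places on a smooth vector field. On a lattice it also characterizes, together with the spectral condition, the finite jets that arise from symmetric differential equations. When $V$ is spinless, the admissible vector fields have a normal form of the same shape as for a compact group, and each is realized exactly by a differential operator. For modes with spin, such as transverse modes in three dimensions, being a differential operator of finite order is an additional restriction.

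In practice, the normal form for scalar modes on a square or hexagonal lattice is obtained from the usual $H\dot{+}T^2$-equivariant one by imposing (\ref{eq:Rp}) for the primes in (\ref{eq:P}). This applies to any number of modes and to steady and oscillatory bifurcations alike.

The parabolic systems of Corollary \ref{co:cm} are generally of high order. Narrower classes, such as reaction--diffusion systems, may satisfy further constraints, which we have not examined. Critical modes with wave vector zero are also outside our setting.

\section{Appendix}

\subsection{Proof of Lemma \ref{le:interp}}

The set $\Od Z$ is a finite disjoint union of compact orbits. By hypothesis, $B$ extends to a continuous equivariant map on it. By the Stone--Weierstrass theorem this map is a uniform limit of polynomial maps. Averaging over $\Od$ makes them equivariant without increasing the error in an invariant norm. Thus $B$ lies in the closure of the set of restrictions to $Z$ of equivariant polynomial maps. This set is a linear subspace of the finite-dimensional space $U^Z$, so it is closed. This proves the first assertion.

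For the second, $B$ is constant on congruence classes in $A^n$. It suffices to represent the indicator function of each class by an invariant polynomial of the stated degree. We use a polynomial version of Crawford's description of a class by inner products \cite{cr2}.

Fix $\mathbf c\in A^n$, and put $c_0=k_0=0$. Form a graph on $\{0,\ldots,n\}$ as follows. Join to one another all indices at which a vector occurs for the first time in $c_0,\ldots,c_n$. Join every other index to the previous occurrence of the same vector. Then $\mathbf k$ is congruent to $\mathbf c$ if and only if $|k_i-k_j|=|c_i-c_j|$ on every edge. Indeed, the first group of edges fixes the Gram matrix of the distinct vectors, and the second fixes the repetitions. Each vertex lies on at most $|A|+1$ edges.

Let $\Theta$ be the set of squared distances between points of $A\cup\{0\}$, including $0$. Then $|\Theta|-1\leq|A|(|A|+1)/2$. For $t\in\Theta$, let $\ell_t$ be the polynomial of degree $|\Theta|-1$ that equals $1$ at $t$ and $0$ on the rest of $\Theta$. The product over all edges
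\[
\prod_{\{i,j\}}\ell_{|c_i-c_j|^2}\big(|k_i-k_j|^2\big)
\]
is $\Od$-invariant and restricts to the required indicator function. Its degree in each $k_i$ is at most $|A|(|A|+1)^2$.

\subsection{Proof of Corollary \ref{co:cm}}

\begin{enumerate}
\item The linear part $L|_V$ is admissible because $L$ is invariant. The terms of degree $n\geq2$ in (\ref{eq:cm}) read
\begin{equation}
F_n(u)+D\Psi_n(u)Lu-L\Psi_n(u)=Y_n(u),\label{eq:hom}
\end{equation}
where $Y_n(u)$ is a trigonometric polynomial built from terms of lower degree. At each wave vector $k$, the critical component of (\ref{eq:hom}) determines $F_n$. On the complementary component, every eigenvalue of $\Psi_n\mapsto D\Psi_n(u)Lu-L(k)\Psi_n(u)$ is a sum of $n$ imaginary numbers minus a number with nonzero real part. So (\ref{eq:hom}) has a unique solution. By uniqueness, $F_n$ commutes with translations.

The same argument applies when $\lat$ is replaced by a subgroup $\mathcal M$ and $V$ by $E_{A\cap\mathcal M}$. Restrict (\ref{eq:hom}) to $u\in E_{A\cap\mathcal M}$. By induction on $n$, the right side has wave vectors only in $\mathcal M$, and hence so do $F_n(u)$ and $\Psi_n(u)$. The solution for $\lat$ therefore restricts to the unique solution for $\mathcal M$.

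Given $Q\in\Od$, take $\mathcal M=\lat\cap Q^{-1}\lat$. Since $G$ is invariant, $Q$ carries the solution for $\mathcal M$ to the solution for $Q\mathcal M$. Both subgroups lie in $\lat$, so $F_n(Qu)=QF_n(u)$ on $E_{A\cap\mathcal M}=V\cap Q^{-1}V$. Thus $F_n$ is admissible.

\item For the converse, Theorem \ref{th:loc} gives an invariant operator $\N$ of some order $m$ with $\N|_V=F$. Apply Lemma \ref{le:interp} with one point on each sphere of $K$. This gives an equivariant polynomial matrix $B(k)$ that equals the orthogonal projection onto $W_k^\perp$ for all $k\in K$. After replacing $B(k)$ by $\frac12(B(k)+\overline{B(-k)})$, we also have $B(-k)=\overline{B(k)}$. Put
\[
\Lambda(k)=B(k)^*B(k)+\prod_j\big(|k|^2-\kappa_j^2\big)^{2e}\,\mathrm{Id},
\]
where $e$ is so large that the degree $m'$ of the second term exceeds both $m$ and $2\deg B$.

The matrix $\Lambda(k)$ is Hermitian and nonnegative, with kernel $W_k$ for every $k$. Since $\lat$ is discrete, there is $\delta>0$ such that $\Lambda(k)\geq\delta(1+|k|)^{m'}$ on $W_k^\perp$ for all $k\in\lat$. For $c>0$, the system
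\[
\partial_tu=-c\,\Lambda(-i\partial)u+\N(u)
\]
is real, $\euc$-equivariant and semilinear parabolic, and it restricts to $\dot u=F(u)$ on $V$.

Its linearized symbol preserves $W_k$ for each $k\in\lat$ and acts there as $DF(0)$. The remaining eigenvalues are those of the induced map on $W_\C/W_k\cong W_k^\perp$. Their real parts are at most
\[
C(1+|k|)^m-c\,\delta(1+|k|)^{m'},
\]
where $C$ depends only on $\N$. For large $c$ this is at most $-1$ for all $k\in\lat$. Thus the critical space is $V$ and all other modes are damped.
\end{enumerate}

\end{document}
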